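\documentclass[12pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PC}{\textup{PdTL}$_{\mathrm C}$}
\newcommand{\tae}{\Box_{\mathrm{tae}}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\DR}{D\,\&\,R}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\Dwell}{Dwell}
\DeclareMathOperator{\Solv}{Solv}
\DeclareMathOperator{\Barr}{Barrier}
\DeclareMathOperator{\Null}{Null}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\Run}{Run}
\DeclareMathOperator{\Safe}{Safe}
\DeclareMathOperator{\ab}{ab}

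\title{A Complete Calculus for Physical Hybrid Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The logic PdTL of Cordwell and Platzer expresses that a hybrid system is safe at almost all times. Its calculus is sound, but its axioms for differential equations require solutions that are polynomial in time. We give a calculus that is sound and complete relative to differential dynamic logic. It covers all of PdTL, as well as an extension to arbitrary semialgebraic differential inclusions with Carath\'eodory solutions. Its central axiom reduces safety at almost all times to the avoidance of a computable semialgebraic set, and assumes no continuity, convexity, uniqueness, or absence of Zeno behavior. It follows that one can decide whether a semialgebraic condition holds almost everywhere along all solutions of such an inclusion. Invariance at almost all times is decidable, and provable when true, for polynomial differential equations and for Lipschitz inclusions. For discontinuous differential equations it is undecidable.
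\end{abstract}

\section{Introduction}

Hybrid systems model the interaction of discrete controllers with continuous physics. A model may violate its safety condition for an instant, although no measurement could detect the violation. To verify such models, Cordwell and Platzer \cite{CP} introduced \emph{physical differential temporal dynamic logic} (PdTL), an extension of differential dynamic logic (dL). Its formula $[\alpha]\tae\phi$ says that $\phi$ holds \emph{time almost everywhere} (tae) along every run of $\alpha$. Their main result is a sound calculus whose continuous axioms substitute an explicit polynomial solution for a differential equation. This excludes even $x'=-x$. They leave open how to obtain differential invariants for $\tae$, and how to extend the programs to systems with nonclassical, Carath\'eodory solutions.

This paper answers both questions and strengthens soundness to completeness. We let any formula of real arithmetic relate the variables to their derivatives, and call the resulting logic \PC. Its solutions need not be unique, may switch infinitely often, and may be unsafe on a Cantor set of times of positive measure. Nevertheless, we can compute a semialgebraic \emph{dwell set} with two properties: from each of its points some solution stays unsafe for a whole interval, and every solution spends almost all of its unsafe time there (Theorem~\ref{thm:dwell}). Hence a positive amount of unsafe time is possible exactly when the dwell set is reachable.

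The resulting calculus is complete relative to dL (Theorem~\ref{thm:complete}), whereas the original calculus is not (Proposition~\ref{prop:incomplete}). For tae invariants of polynomial differential equations and of Lipschitz inclusions, we obtain a decision procedure and completeness without an oracle (Theorem~\ref{thm:inv}). Neither is possible for discontinuous equations in general (Theorem~\ref{thm:undec}).

Our motivating example is a train whose acceleration can only change at a bounded rate. The driver chooses this rate in an arbitrary measurable way, and a supervisor intervenes at the last moment. The train can reach the speed limit $100$, but we prove that it is strictly slower at almost all times.

\section{Related Work}

Invariance of semialgebraic sets under polynomial ODEs was shown decidable by Liu, Zhan, and Zhao \cite{LZZ} and completely axiomatized by Platzer and Tan \cite{PT}. Later characterizations use exit sets \cite{GS} and local egress \cite{PP}. These works compute which sets a solution enters immediately, using uniqueness and analyticity. Their formulas could also be used to treat $\tae$ for polynomial ODEs, but Section~\ref{sec:discussion} shows that they have no counterpart for Carath\'eodory solutions. First-order differential constraints occur in differential-algebraic dynamic logic \cite{DAL}, which now has a calculus for real-analytic solutions \cite{HP} and a refinement calculus \cite{HQP}. We know of no earlier completeness result for $\tae$. The strategy of proving completeness by removing temporal operators comes from dTL \cite{dTL}.

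Singer \cite{Singer} used the model theory of ordered differential fields to decide whether polynomial differential equations and inequalities have an analytic solution on some interval. Denef and Lipshitz \cite{DL} showed that several nearby problems are undecidable, and our use of Hilbert's tenth problem is in that tradition. Theorem~\ref{thm:dwell} applies to nonsmooth curves, and it finds smooth solutions that start \emph{on the given curve}. The calculus needs both features.

Repeatedly discarding states without a tangent velocity is the idea of the geometric reduction of differential-algebraic equations, usually under constant rank assumptions \cite{RR}. Drusvyatskiy, Ioffe, and Lewis \cite{DIL} use the fact that an absolutely continuous curve is almost everywhere tangent to the strata it visits. We combine these two ideas with an induction on dimension. Kamalapurkar, Dixon, and Teel \cite{KDT} remove infeasible velocities to obtain sufficient Lyapunov conditions. Maghenem, Melis, and Sanfelice \cite{MMS} characterize nonincreasing functions under regularity assumptions on the inclusion. For semialgebraic inclusions and locally Lipschitz semialgebraic functions, Corollary~\ref{cor:ae} gives an exact test with no such assumptions. Ivanov, Krastanov, and Ribarska \cite{IKR} ask for an exact existence criterion for inclusions definable in an o-minimal structure. Theorem~\ref{thm:dwell} provides one in the semialgebraic case when the initial point is free.

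\section{Syntax of \texorpdfstring{\PC}{PdTLC}}\label{sec:syntax}

Terms $e$ are polynomials with rational coefficients, and FOL is first-order real arithmetic. The letters $P,R,J$ denote FOL formulas. A \emph{differential constraint} on a tuple $x=(x_1,\dots,x_n)$ is a FOL formula $D(x,x')$ that may also mention $x_1',\dots,x_n'$. Its other free variables are \emph{parameters}.

\begin{definition}
Hybrid programs, state formulas, and trace formulas are generated by
\begin{align*}
\alpha,\beta &::= y:=e \mid {?\phi} \mid \{\DR\}_x \mid \alpha\cup\beta \mid \alpha;\beta \mid \alpha^*,\\
\phi,\psi &::= e\ge0 \mid \neg\phi \mid \phi\land\psi \mid \forall y\,\phi \mid [\alpha]\kappa \mid \langle\alpha\rangle\kappa,\\
\kappa &::= \phi \mid \tae\phi .
\end{align*}
\end{definition}

We omit the subscript $x$, and omit the evolution domain $R$ when it is $\mathit{true}$. A formula is \emph{nontemporal} if $\tae$ does not occur in it. A \emph{dL formula} is a nontemporal formula in which every $D$ is a polynomial ODE $x'=f(x)$. As in \cite{US}, its tests may contain modalities. PdTL is the fragment with polynomial ODEs and FOL tests.

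For the train, let $v$ be the speed and $a$ the acceleration. Write $h$ for the FOL-definable function $v+\frac12\max(a,0)^2$, the highest speed that occurs if $a'=-1$ from now on. Put
\[
D_T\;\equiv\; v'=a\,\land\,-2\le a'\le1\,\land\,(h\ge100\to a'\le-1).
\]
The driver may also cut the traction at once. The property to prove is
\begin{equation}\label{eq:train}
v=0\land a=0\to\big[\big((?a>0;\,a:=0)\cup\{D_T\}\big)^*\big]\tae\,v<100 .
\end{equation}

\section{Semantics of \texorpdfstring{\PC}{PdTLC}}

\subsection{Traces of Hybrid Programs}

The semantics is that of \cite{CP}, applied to the larger class of programs. A \emph{state} $\omega$ assigns reals to the unprimed variables, and $\Lambda$ marks an aborted run.

\begin{definition}
For fixed parameters, a \emph{solution} of $\{\DR\}$ is an absolutely continuous $\xi:[0,r]\to\R^n$, $r\ge0$, such that $D(\xi(t),\xi'(t))$ holds for almost all $t$ and $R(\xi(t))$ holds for all $t$.
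\end{definition}

A solution of a polynomial ODE is the integral of a continuous function and hence classical. So dL formulas will keep their usual meaning.

A \emph{trace} is a finite nonempty sequence of \emph{pieces}, each a function from some $[0,r]$ to states or $\Lambda$. It \emph{terminates} if it does not end in $\Lambda$. Let $\hat\omega$ be the piece of duration zero with value $\omega$. The traces from a state $\omega$ are as follows.
\begin{enumerate}
\item $y:=e$ has the trace $(\hat\omega,\hat\nu)$, where $\nu$ is the updated state.
\item $?\phi$ has the trace $(\hat\omega)$ if $\omega\models\phi$, and $(\hat\omega,\hat\Lambda)$ otherwise.
\item $\{\DR\}$ has a one-piece trace for each solution from $\omega$, with all variables outside $x$ constant. If $\omega\not\models R$, it has the trace $(\hat\omega,\hat\Lambda)$.
\item $\alpha\cup\beta$ has the traces of $\alpha$ and those of $\beta$.
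\item $\alpha;\beta$ has the nonterminating traces of $\alpha$, and the concatenations of a terminating trace of $\alpha$ with a trace of $\beta$ from its last state.
\item $\alpha^*$ has the traces of all $\alpha^k$, where $\alpha^0$ is $?\mathit{true}$ and $\alpha^{k+1}$ is $\alpha^k;\alpha$.
\end{enumerate}

\subsection{Semantics of Formulas}

If $z$ lists the variables of $\phi$, then $\ov\phi\equiv\forall\varepsilon{>}0\,\exists y\,(|y-z|<\varepsilon\land\phi(y))$ defines the topological closure of $\phi$. Here $y$ is fresh and $\phi(y)$ abbreviates $\exists z\,(z=y\land\phi)$.

\begin{definition}[\cite{CP}]
A trace is \emph{$\phi$-safe} if each piece of duration zero other than $\hat\Lambda$ satisfies $\ov\phi$, and on each piece of positive duration $\phi$ fails only on a Lebesgue null set of times.
\end{definition}

The formula $[\alpha]\tae\phi$ is true in $\omega$ if every trace of $\alpha$ from $\omega$ is $\phi$-safe. The formula $[\alpha]\phi$ is true if every terminating trace from $\omega$ ends in a state satisfying $\phi$. For $\langle\alpha\rangle$, replace ``every'' by ``some''. Connectives and quantifiers are classical. The following facts carry over from \cite{CP}.

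\begin{lemma}\label{lem:traces}
\textup{(a)} Every program has a trace from every state.
\textup{(b)} A concatenation is $\phi$-safe iff both parts are.
\textup{(c)} The first and last states of a terminating $\phi$-safe trace satisfy $\ov\phi$.
\end{lemma}
\begin{proof}
Part (a) follows by induction on programs, using solutions of duration zero. Part (b) holds because safety is a condition on individual pieces. For (c), a safe piece of positive duration is continuous and satisfies $\phi$ on a dense set of times.
\end{proof}

\subsection{Dwell Formulas}

Fix a differential constraint $G(x,x')$. The case to keep in mind is $G\equiv D\land R\land\neg P$, which describes moving legally while being unsafe. A \emph{$G$-arc} is a $C^1$ curve $\eta:[0,\delta]\to\R^n$ with $\delta>0$ that satisfies $G(\eta(t),\eta'(t))$ for \emph{all} $t$. For an arbitrary function $\xi:[0,r]\to\R^n$, let
\[
E_G(\xi)=\{t\in(0,r): \xi'(t)\text{ exists and }G(\xi(t),\xi'(t))\text{ holds}\}.
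\]
We identify formulas with the subsets of $\R^n$ that they define for fixed parameters. The \emph{contingent cone} $T_B(x)$ of $B\subseteq\R^n$ consists of all $u$ such that
\[
\forall\varepsilon{>}0\ \exists\lambda\,\exists w\ (0<\lambda<\varepsilon\land|w-u|<\varepsilon\land x+\lambda w\in B).
\]

\begin{definition}\label{def:dwell}
For a semialgebraic set $B$, let
\[
\Delta B=\{x\in B:\exists u\,(G(x,u)\land u\in T_B(x))\},
\]
and let $s_B:\Delta B\to\R^n$ select such a $u$ by the rule (S3) of Appendix~\ref{app:background}. Let $\core B$ consist of those $x\in\Delta B$ that are the center of a closed ball $N$ of positive radius such that $B\cap N$ is closed, $B\cap N\subseteq\Delta B$, and $s_B$ is continuous on $B\cap N$. Put
\[
B_0=\R^n,\qquad B_{k+1}=\Delta B_k\setminus\core B_k,
\]
and define
\[
\Dwell(G)\;\equiv\;\bigvee_{k=0}^n x\in\core B_k,
\qquad
\Solv(G)\;\equiv\;\exists x\ x\in\Delta^{n+1}\R^n .
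\]
\end{definition}

Every step of this definition is first-order and uniform in the parameters. Thus $\Dwell(G)$ and $\Solv(G)$ are FOL formulas computable from $G$.

\begin{lemma}\label{lem:step}
Let $B$ be a nonempty semialgebraic set.
\begin{enumerate}
\item[\textup{(a)}] A $G$-arc starts at every point of $\core B$.
\item[\textup{(b)}] There is a semialgebraic $Z$ with $\dim Z<\dim B$ such that every point of $\Delta B\setminus Z$ lies in $\core B$ and is the starting point of an analytic $G$-arc.
\item[\textup{(c)}] For every $\xi$, only countably many $t\in E_G(\xi)$ satisfy $\xi(t)\in B\setminus\Delta B$.
\end{enumerate}
\end{lemma}
\begin{proof}
The facts (S1)--(S4) are stated in Appendix~\ref{app:background}.

(a) Take $N$ as in Definition~\ref{def:dwell} and let $A$ be the intersection of $B$ with the interior of $N$. Then $A$ is locally compact, $s_B$ is continuous on $A$, and $s_B(y)\in T_B(y)=T_A(y)$ for $y\in A$. Nagumo's theorem (S4) gives a $C^1$ solution of $\eta'=s_B(\eta)$ in $A$ from the center of $N$. It is a $G$-arc by the choice of $s_B$.

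(b) By (S2), partition $B$ into semialgebraic analytic submanifolds $C_1,\dots,C_m$ such that each $C_j$ either misses $\Delta B$, or lies in $\Delta B$ and has $s_B$ analytic on it. Let
\[
Z=\bigcup_j\cl(\cl C_j\setminus C_j).
\]
By (S1), $\dim Z<\dim B$. Let $x\in\Delta B\setminus Z$, say $x\in C_i$. For $j\ne i$ we have $x\notin C_j$ and $x\notin Z$, so $x\notin\cl C_j$. Choose a closed ball $N$ around $x$ that misses $Z$ and all $\cl C_j$ with $j\neq i$. Then
\[
B\cap N=C_i\cap N=\cl C_i\cap N,
\]
which shows that $x\in\core B$. At points of $C_i$ in the interior of $N$, the cone $T_B$ is the tangent space of $C_i$. So near $x$ the map $s_B$ is an analytic vector field on $C_i$, and its integral curve from $x$ is an analytic $G$-arc. If $\dim C_i=0$, this arc is constant.

(c) Let $t$ be such a time. Suppose that $\xi(t_j)\in B$ for a sequence $t_j>t$ tending to $t$. The quotients $(\xi(t_j)-\xi(t))/(t_j-t)$ then show that $\xi'(t)\in T_B(\xi(t))$, so $\xi(t)\in\Delta B$, a contradiction. Hence some nonempty interval $(t,t+\varepsilon_t)$ misses $\xi^{-1}(B)$. The left endpoints of these intervals lie in $\xi^{-1}(B)$, so the intervals are pairwise disjoint. There are therefore only countably many.
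\end{proof}

\begin{theorem}[Dwell theorem]\label{thm:dwell}
The following hold for every differential constraint $G$ and all values of its parameters.
\begin{enumerate}
\item A $G$-arc starts at every point of $\Dwell(G)$.
\item For every $\xi$, all but countably many $t\in E_G(\xi)$ satisfy $\xi(t)\in\Dwell(G)$.
\item If $\Solv(G)$ is true, an analytic $G$-arc exists. If it is false, $E_G(\xi)$ is countable for every $\xi$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part 1 is Lemma~\ref{lem:step}(a).

By Lemma~\ref{lem:step}(b), $\dim B_{k+1}<\dim B_k$ whenever $B_k\neq\emptyset$, so $B_{n+1}=\emptyset$. Let $t\in E_G(\xi)$ and $\xi(t)\notin\Dwell(G)$. There is $k\le n$ with $\xi(t)\in B_k\setminus B_{k+1}$. Since $\xi(t)\notin\core B_k$, we have $\xi(t)\in B_k\setminus\Delta B_k$. Lemma~\ref{lem:step}(c) now gives part 2.

For part 3, put $A_k=\Delta^k\R^n$. If there is no analytic $G$-arc, Lemma~\ref{lem:step}(b) gives $\dim A_{k+1}<\dim A_k$ whenever $A_k\ne\emptyset$, so $A_{n+1}=\emptyset$. If $A_{n+1}=\emptyset$, then every point lies in $A_k\setminus\Delta A_k$ for some $k\le n$, and $E_G(\xi)$ is countable by Lemma~\ref{lem:step}(c).
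\end{proof}

Call a function $V:\R^n\to\R$ \emph{admissible} if it is FOL-definable and is locally Lipschitz in $x$ for all values of its parameters. This condition is first-order and thus decidable. The directional derivative
\[
\dot V(x,x')=\lim_{\lambda\downarrow0}\frac{V(x+\lambda x')-V(x)}{\lambda}
\]
exists, because the quotient is semialgebraic and bounded for small $\lambda$, and it is FOL-definable. By the Lipschitz property, $V\circ\xi$ has right derivative $\dot V(\xi,\xi')$ wherever $\xi$ has a right derivative. Also, $V\circ\xi$ is absolutely continuous whenever $\xi$ is.

\begin{corollary}\label{cor:ae}
A differential constraint $H$ holds almost everywhere along every solution of $\{\DR\}$ iff $\neg\Solv(D\land R\land\neg H)$. So this property is decidable. In particular, it is decidable whether two differential constraints have the same solutions, and whether an admissible $V$ is nonincreasing along all solutions of $\{\DR\}$.
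\end{corollary}
\begin{proof}
Let $G\equiv D\land R\land\neg H$. A $G$-arc is a solution that violates $H$ throughout. Conversely, a solution $\xi$ violates $H$ only on $E_G(\xi)$ and on a null set. Apply Theorem~\ref{thm:dwell}(3) and the decidability of FOL. For the last claim, take $H\equiv\dot V\le0$.
\end{proof}

\section{Discussion}\label{sec:discussion}

\paragraph{Impact on Modeling.}
Differential constraints include measurable disturbances, relay controllers, differential-algebraic equations, and discontinuous ODEs. They also include Filippov's regularization of a FOL-definable field $f$. Indeed, the set $C$ of continuity points of $f$ has null complement by (S2), so the Filippov set at $x$ is the intersection over $\delta>0$ of the closed convex hulls of $\{f(y):y\in C,\ |y-x|<\delta\}$. This is first-order, because convex combinations of $n+1$ points suffice. Corollary~\ref{cor:ae} therefore decides whether the Filippov and Carath\'eodory solutions of $f$ coincide.

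\paragraph{Why Dwell Formulas?}
An analytic solution that violates a FOL formula on a set of positive measure violates it on an interval. This is false for Carath\'eodory solutions. If $K\subset[0,1]$ is a Cantor set of positive measure, then $\xi(t)=\operatorname{dist}(t,K)$ solves $|x'|\le1$ and violates $x>0$ exactly on $K$. Theorem~\ref{thm:dwell} recovers an interval by branching off to a different solution.

One might try to use the set of \emph{all} points at which an unsafe stretch of a solution can begin, as local progress formulas would do \cite{PT}. That set cannot be computed.

\begin{theorem}\label{thm:undec}
\textup{(a)} The set of states from which $\{D\}$ has a solution of positive duration need not be semialgebraic, and no algorithm decides whether it contains a state with $x=0$.

\textup{(b)} The valid formulas of the form $z\le0\to[x'=f(x)]\tae\,z\le0$, where $z$ is a component of $x$ and $f$ is a total FOL-definable function, are not recursively enumerable.
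\end{theorem}

The proof is in Appendix~\ref{app:undec}. Dwell formulas avoid the obstacle because they may omit starting points, provided that no solution spends a positive amount of unsafe time at the omitted ones.

\section{Proof Calculus and Properties of \texorpdfstring{\PC}{PdTLC}}

New axioms are needed even for the original language.

\begin{proposition}\label{prop:incomplete}
The formula $x^2\le1\to[x'=-x]\tae\,x^2<1$ is valid, but the calculus of \cite{CP} does not derive it from the valid dL formulas.
\end{proposition}
\begin{proof}
The solution $xe^{-t}$ shows validity. Now change the definition of $\phi$-safety by also requiring $\phi$ at all times on every piece that is not a polynomial function of time. Lemma~\ref{lem:traces} still holds, and with it the axioms in the upper part of Fig.~\ref{fig:calculus}. The generalization and modal modus ponens rules of \cite{CP} remain sound, since on nonpolynomial pieces they can be applied at each time. The solution axioms concern only polynomial pieces. The meaning of dL formulas is unchanged, as is the soundness of the closure rule and of the axioms and rules for state postconditions. But the formula is now false when $x=1$.
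\end{proof}

\subsection{Proof Calculus}

We use propositional reasoning, all valid FOL formulas, and, for dL formulas, the calculus of \cite{PT}. For state postconditions we use the principles that hold in every dynamic logic: the axioms for tests, choice, and composition, the duality $\langle\alpha\rangle\psi\leftrightarrow\neg[\alpha]\neg\psi$, monotonicity, and loop induction. Provably equivalent state formulas may replace each other wherever the result is well formed. The remaining axioms are in Fig.~\ref{fig:calculus}.

\begin{figure}[tbp]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{ll}
$[?]_{\rm tae}$ & $[?\psi]\tae\phi\leftrightarrow\ov\phi$\\
$[:=]_{\rm tae}$ & $[y:=e]\tae\phi\leftrightarrow\ov\phi\land[y:=e]\ov\phi$\\
$[\cup]_{\rm tae}$ & $[\alpha\cup\beta]\tae\phi\leftrightarrow[\alpha]\tae\phi\land[\beta]\tae\phi$\\
$[;]_{\rm tae}$ & $[\alpha;\beta]\tae\phi\leftrightarrow[\alpha]\tae\phi\land[\alpha][\beta]\tae\phi$\\
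$\mathrm I_{\rm tae}$ & $[\alpha^*]\tae\phi\leftrightarrow\ov\phi\land[\alpha^*](\ov\phi\to[\alpha]\tae\phi)$\\
CGG & $[\alpha]\tae\phi\to[\alpha]\ov\phi$\\
\hline
$[D]_{\rm tae}$ & $[\DR]\tae P\leftrightarrow\ov P\land[\DR]\neg\Dwell(D\land R\land\neg P)$\\
$\mathrm{dI}_{\rm tae}$ & $\ov P\land[\DR]J\land\neg\Solv(D\land R\land J\land\neg P)\to[\DR]\tae P$\\
Bar & $V\le0\land\Barr(V)\to[\DR]\,V\le0$\\
$\langle\cdot\rangle_{\rm tae}$ & $\langle\alpha\rangle\tae\phi\leftrightarrow\langle\alpha^\phi\rangle\mathit{true}\lor\ab_\phi(\alpha)$\\
\hline
$[c]_{\rm tae}$ & $[\DR]\tae\phi\leftrightarrow\ov\phi\land\forall c\,\forall r\,(\Run(c,r)\to\Safe_\phi(c,r))$\\
$[c]$ & $[\alpha]\psi\leftrightarrow[\alpha^\flat]\psi$
\end{tabular}
\caption{Axioms of \PC. The first six are from \cite{CP}. The formulas $P,J$ are in FOL, $\phi,\psi$ are arbitrary state formulas, and $V$ is admissible.}
\label{fig:calculus}
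\end{figure}

\subsubsection{Differential Constraints}
Axiom $[D]_{\rm tae}$ takes the place of both solution axioms of \cite{CP}. It is an equivalence, leaves the dynamics unchanged, and does not mention solutions. Axiom $\mathrm{dI}_{\rm tae}$ is a differential invariant principle: once the system is known to stay in $J$, an arithmetic condition excludes unsafe time inside $J$. Axiom Bar proves such invariants, where
\begin{align*}
\Barr(V)\;\equiv\;\forall z\,\Big(&R(z)\land V(z)=0\to\\
&\exists\rho{>}0\,\exists L\ \neg\Solv\big(D\land R\land|x-z|<\rho\land V>0\land\dot V>LV\big)\Big).
\end{align*}

\subsubsection{Diamonds and Nested Formulas}
The program $\alpha^\phi$ has the effect of the terminating $\phi$-safe traces of $\alpha$, and $\ab_\phi(\alpha)$ says that a $\phi$-safe trace aborts. The last two axioms use a standard kind of coding, and their purpose is theoretical. The dL formula $\Run(c,r)$ says that the real $c$ codes a solution of duration $r$ from the current state, and $\Safe_\phi(c,r)$ says that $\phi$ holds almost everywhere along it. The program $\alpha^\flat$ simulates the differential constraints of $\alpha$ by such codes. Appendix~\ref{app:coding} gives the definitions.

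\begin{theorem}[Soundness]\label{thm:sound}
Every provable \PC{} formula is valid.
\end{theorem}

The proof is in Appendix~\ref{app:sound}.

\subsection{Relative Completeness}

\begin{theorem}[Relative completeness]\label{thm:complete}
For every \PC{} state formula $\chi$, one can compute a dL formula $\chi^\sharp$ and a proof of $\chi\leftrightarrow\chi^\sharp$. Consequently, every valid formula of \PC, and in particular of PdTL, is derivable from a valid dL formula.

If $\tae$ is applied only to FOL formulas in $\chi$, then $\chi$ is provably equivalent to a nontemporal formula without any use of coding.
\end{theorem}
\begin{proof}
First let $\alpha$ and $\phi$ be free of $\tae$. We show by induction on $\alpha$ that $[\alpha]\tae\phi$ is provably equivalent to a nontemporal formula. For tests and assignments, use $[?]_{\rm tae}$ and $[:=]_{\rm tae}$. For $\{\DR\}$, use $[D]_{\rm tae}$ if $\phi$ is in FOL and $[c]_{\rm tae}$ otherwise. On the right-hand sides of $[\cup]_{\rm tae}$, $[;]_{\rm tae}$, and $\mathrm I_{\rm tae}$, the operator $\tae$ occurs only in formulas $[\gamma]\tae\phi$ with $\gamma$ a proper subprogram. These are replaced using the induction hypothesis. For $\langle\alpha\rangle\tae\phi$, the right-hand side of $\langle\cdot\rangle_{\rm tae}$ is already nontemporal.

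If $\chi$ contains $\tae$, it has a subformula of one of these two forms. Replacing it lowers the number of occurrences of $\tae$ by one, so we reach a nontemporal formula. For FOL formulas $\phi$, neither $\alpha^\phi$ nor $\ab_\phi(\alpha)$ uses coding. This proves the last claim.

Next, translate nontemporal formulas to dL by structural induction. In $[\alpha]\psi$, first replace $\psi$ and the tests of $\alpha$ by dL formulas and then apply $[c]$. The result is a dL formula. Diamonds follow by duality, and the other cases by replacement. Finally, if $\chi$ is valid, so is $\chi^\sharp$ by Theorem~\ref{thm:sound}, and $\chi$ follows from it propositionally.
\end{proof}

\subsection{Differential Invariants}

Call $P$ a \emph{tae invariant} of $\{\DR\}$ if $\ov P\to[\DR]\tae P$ is valid. This is the form of premise needed by the loop and composition rules of \cite{CP}.

\begin{definition}
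$\{\DR\}$ is \emph{tracking} if, for all parameter values and each $z$ satisfying $R$, there are $\rho>0$ and $L$ with the following property. For each $(D\land R)$-arc $\xi$ with $|\xi(0)-z|<\rho$ and each $y$ with $|y-z|<\rho$, some solution $\eta$ of positive duration from $y$ satisfies
\[
|\xi(t)-\eta(t)|\le e^{Lt}|\xi(0)-y|\quad\text{for all sufficiently small }t\ge0.
\]
\end{definition}

Suppose that $R$ is open and write $F(x)=\{u:D(x,u)\}$. If $F$ is locally Lipschitz with nonempty compact values, the system is tracking by Filippov's theorem (S5). It is also tracking if solutions of positive duration exist from all points of $R$ and, locally, $(x-y)\cdot(u-w)\le L|x-y|^2$ for all $u\in F(x)$, $w\in F(y)$. In that case $e^{-2Lt}|\xi-\eta|^2$ is nonincreasing. This second class contains discontinuous systems such as the oscillator with Coulomb friction. Infinitesimal criteria for ordinary invariance under hypotheses of these two kinds are known \cite{CLSW,DRW}.

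\begin{theorem}\label{thm:inv}
Let $P$ be a FOL formula.
\begin{enumerate}
\item $P$ is a tae invariant of $\{\DR\}$ iff both
\[
\ov P\to[\DR]\ov P\qquad\text{and}\qquad\neg\Solv(D\land R\land\ov P\land\neg P)
\]
are valid. The formula $\ov P\to[\DR]\tae P$ is derivable from these two.
\item For polynomial ODEs with arbitrary FOL domains, and for tracking systems, tae invariance is decidable and every tae invariant is provable.
\end{enumerate}
\end{theorem}
\begin{proof}
1. The derivation is $\mathrm{dI}_{\rm tae}$ with $J\equiv\ov P$. Conversely, let $P$ be a tae invariant. The first formula is valid by CGG. If the second failed, Theorem~\ref{thm:dwell}(3) would give a solution of positive duration that starts in $\ov P$ and never satisfies $P$.

2. The second formula is in FOL, so it remains to treat the first. For polynomial ODEs, use (S6). For a tracking system, let $C\subseteq\R^n$ be the closed set defined by $\ov P$ for given parameters. Let $V(x)=\operatorname{dist}(x,C)$, with $V=1$ if $C$ is empty. Then $V$ is admissible and $V\le0\leftrightarrow\ov P$ is valid. If $\Barr(V)$ is valid, Bar therefore proves the first formula. We show the converse, which gives both provability and decidability.

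Assume that no solution leaves $C$. Let $z\in C$ satisfy $R$, and take $\rho,L$ from the tracking property. If $\rho/2$ and $L$ do not witness $\Barr(V)$ at $z$, Theorem~\ref{thm:dwell}(3) gives a $(D\land R)$-arc $\xi$ with
\[
|\xi(0)-z|<\rho/2,\qquad \dot V(\xi(0),\xi'(0))>LV(\xi(0)).
\]
Let $y\in C$ be nearest to $\xi(0)$. Then $|y-z|\le2|\xi(0)-z|<\rho$. The tracking solution $\eta$ from $y$ stays in $C$, so for small $t$,
\[
V(\xi(t))\le|\xi(t)-\eta(t)|\le e^{Lt}V(\xi(0)).
\]
Taking right derivatives at $0$ yields $\dot V(\xi(0),\xi'(0))\le LV(\xi(0))$, a contradiction.
\end{proof}

By Theorem~\ref{thm:undec}(b), no effective sound calculus proves all tae invariants of all discontinuous ODEs. Some hypothesis in part 2 is thus necessary, as is an oracle in Theorem~\ref{thm:complete}.

\section{Proof of Motivating Example}

To prove \eqref{eq:train}, let $P\equiv v<100$ and $J\equiv h\le100$, and let $\alpha$ be the loop body. The formula $J$ holds initially and implies $\ov P$. By $\mathrm I_{\rm tae}$, loop induction, and monotonicity, it suffices to prove $J\to[\alpha]J$ and $J\to[\alpha]\tae P$. For the branch $?a>0;\,a:=0$, both reduce to real arithmetic, as $v$ is unchanged and $h$ decreases.

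For the continuous branch, take $V=h-100$, so that $\dot V=v'+\max(a,0)\,a'$. Assume $D_T\land V>0$. Then $\dot V=a(1+a')\le0$ if $a\ge0$, and $\dot V=a<0$ otherwise. With $L=0$, the constraint inside $\Barr(V)$ is therefore unsatisfiable, and Bar proves $J\to[D_T]J$.

To apply $\mathrm{dI}_{\rm tae}$, observe that $D_T\land J\land\neg P$ is equivalent to
\[
G\;\equiv\; v=100\land a\le0\land v'=a\land-2\le a'\le-1 .
\]
We compute
\[
\Delta\R^2=\{v=100,\ a\le0\},\qquad\Delta^2\R^2=\{(100,0)\},\qquad\Delta^3\R^2=\emptyset .
\]
Tangency to the half-line forces $v'=0$ and hence $a=0$. Tangency to the point forces $a'=0$, which $G$ forbids. Thus $\neg\Solv(G)$ holds and the proof closes. All $n+1=3$ iterations were needed.

The train does reach the limit: from rest, take $a'=1$ for ten time units and then $a'=-1$ for ten more. If the guard $h\ge100$ is weakened to $h>100$, the proof of $J\to[D_T]J$ is unchanged, but $(100,0)$ survives every iteration of $\Delta$. The train can then cruise at $v=100$, and \eqref{eq:train} is false.

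\section{Conclusions and Future Work}

For every semialgebraic differential inclusion and semialgebraic safety condition, safety at almost all times reduces effectively to ordinary safety for the same dynamics. This gives PdTL Carath\'eodory dynamics, differential invariants, and, together with coding for nested formulas, a relatively complete calculus. We have made no attempt to keep the arithmetic small, and efficient computation of dwell formulas remains to be studied. It would also be useful to know whether tae invariance is decidable for continuous semialgebraic vector fields, whose solutions need not be unique.

\appendix

\section{Background}\label{app:background}

By Tarski's theorem, FOL is decidable and defines only semialgebraic sets. We also use the following standard results, with $\dim\emptyset=-1$.

\begin{description}
\item[(S1)] For nonempty semialgebraic $C$, we have $\dim\cl C=\dim C$ and $\dim(\cl C\setminus C)<\dim C$. The dimension of a finite union is the largest of the dimensions \cite[Section 2.8]{BCR}.

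\item[(S2)] Every semialgebraic set has a finite partition into semialgebraic embedded analytic submanifolds. The partition can be chosen so that a given semialgebraic map on the set is analytic on each part \cite{BCR,DM}.

\item[(S3)] A point of a nonempty semialgebraic set can be chosen by a fixed first-order rule. For a subset of $\R$, let $a\le b$ be the endpoints of its leftmost connected component. Choose $(a+b)/2$, $a+1$, $b-1$, or $0$, according to whether both, only $a$, only $b$, or neither is finite. In $\R^n$, choose the first coordinate from the projection and continue in the fiber.

\item[(S4)] (Nagumo \cite[Chapter 1]{Aubin}.) Let $A\subseteq\R^n$ be locally compact, and let $s:A\to\R^n$ be continuous with $s(y)\in T_A(y)$ for all $y\in A$. From every point of $A$ there is a $C^1$ solution $\eta:[0,\delta]\to A$ of $\eta'=s(\eta)$ with $\delta>0$.

\item[(S5)] (Filippov \cite[Section 2.4]{AC}.) Let $\xi$ be a solution of $x'\in F(x)$ of positive duration. Suppose that $F$ has nonempty compact values and is $L$-Lipschitz in the Hausdorff distance on an open ball centered at $\xi(0)$ that contains $y$. Then some solution $\eta$ of positive duration from $y$ satisfies $|\xi(t)-\eta(t)|\le e^{Lt}|\xi(0)-y|$ for all small $t$.

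\item[(S6)] For polynomial $f$ and FOL formulas $J,R$, validity of $J\to[x'=f(x)\,\&\,R]J$ is decidable, and every valid formula of this form is provable in dL \cite{LZZ,PT}.
\end{description}

\section{Auxiliary Formulas and Programs}\label{app:coding}

All auxiliary variables in this appendix are fresh.

\subsection{Coding Solutions}

The dL formula $\langle m:=0;(m:=m+1)^*\rangle\,m=k$ defines $k\in\N$. Hence dL contains first-order arithmetic, and by G\"odel's coding it defines all computable functions on natural numbers, rationals, and finite lists of rationals. In particular, it defines membership in
\[
X_c=\{j\in\N:\lfloor4^{j+1}|c|\rfloor\text{ is odd}\}.
\]
Every $X\subseteq\N$ equals $X_c$ for $c=\sum_{j\in X}4^{-j-1}$. Let $O^d_0,O^d_1,\dots$ be a computable enumeration of the bounded open boxes in $\R^d$ with rational corners. For a state formula $\psi$, define
\[
\Null_t(\psi)\equiv\forall\varepsilon{>}0\,\exists b\,\Big(\forall t\,(\psi\to\exists j{\in}X_b\ t\in O^1_j)\ \land\ \forall\text{ finite }F{\subseteq}X_b\ \sum_{j\in F}|O^1_j|<\varepsilon\Big).
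\]
Here $F$ is represented by a natural number, from which the sum is computable. The formula is true exactly when the set of $t$ satisfying $\psi$ is null. No measurability assumption is needed.

Let $\Pos(c,t,y)\equiv\neg\exists j{\in}X_c\ (t,y)\in O^{n+1}_j$. As $c$ varies, this defines all closed subsets of $\R^{1+n}$, and so the graphs of all solutions. For a given $\{\DR\}$, let $\Run(c,r)$ be the conjunction of the following dL formulas.
\begin{enumerate}
\item $r\ge0$, and for each $t\in[0,r]$ exactly one $y$ satisfies $\Pos(c,t,y)$. Call it $\xi_c(t)$.
\item $\xi_c$ is continuous, $\xi_c(0)=x$, and $R(\xi_c(t))$ holds for all $t\in[0,r]$.
\item For each $\varepsilon>0$ there is $\delta>0$ such that $\sum_i q_i<\varepsilon$ for every finite list of rational triples $(a_i,b_i,q_i)$ in which the $[a_i,b_i]$ are nonoverlapping subintervals of $[0,r]$ of total length below $\delta$, and $q_i\le|\xi_c(b_i)-\xi_c(a_i)|$ for all $i$.
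\item $\Null_t\big(0<t<r\land\neg\exists u\,(u=\xi_c'(t)\land D(\xi_c(t),u))\big)$.
\end{enumerate}
Continuity and the derivative are written out with $\varepsilon$ and $\delta$. For a continuous function, condition 3 is absolute continuity. Thus the pairs $(c,r)$ satisfying $\Run$ describe exactly the solutions from the current state. Finally, put
\begin{align*}
\Safe_\phi(c,r)&\equiv\Null_t\big(0\le t\le r\land\exists x\,(\Pos(c,t,x)\land\neg\phi)\big),\\
\mathit{jump}_\phi&\equiv y:=*;\ ?\exists c\,\exists r\,\big(\Run(c,r)\land\Safe_\phi(c,r)\land\Pos(c,r,y)\big);\ x:=y .
\end{align*}
Here $y:=*$ runs $\{y_i'=1\}\cup\{y_i'=-1\}$ for each component. Apart from $y$, the final states of $\mathit{jump}_\phi$ are exactly the endpoints of the solutions along which $\phi$ holds almost everywhere. The program $\alpha^\flat$ results from $\alpha$ by replacing each $\{\DR\}$ outside tests by its $\mathit{jump}_{\mathit{true}}$.

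\subsection{Restricting Programs to Safe Traces}

Define $\alpha^\phi$ and $\ab_\phi(\alpha)$ recursively:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
\alpha&\alpha^\phi&\ab_\phi(\alpha)\\\hline
y:=e&?\ov\phi;\ y:=e;\ ?\ov\phi&\mathit{false}\\
?\psi&?(\ov\phi\land\psi)&\ov\phi\land\neg\psi\\
\{\DR\},\ \phi\text{ in FOL}&?\ov\phi;\ \{D\land\phi\,\&\,R\}&\ov\phi\land\neg R\\
\{\DR\},\ \text{other }\phi&?\ov\phi;\ \mathit{jump}_\phi&\ov\phi\land\neg R\\
\beta\cup\gamma&\beta^\phi\cup\gamma^\phi&\ab_\phi(\beta)\lor\ab_\phi(\gamma)\\
\beta;\gamma&\beta^\phi;\gamma^\phi&\ab_\phi(\beta)\lor\langle\beta^\phi\rangle\ab_\phi(\gamma)\\
\beta^*&?\ov\phi;\ (\beta^\phi)^*&\langle(\beta^*)^\phi\rangle\ab_\phi(\beta)
\end{array}
\]
All constructions of this appendix are nontemporal when $\alpha$ and $\phi$ are.

\section{Soundness of Proof Calculus}\label{app:sound}

The first and last states of terminating traces give each program a transition relation. Choice, composition, and repetition correspond to union, relational composition, and reflexive transitive closure. So the general principles of dynamic logic are sound. Replacement is sound because the meaning of each construct, including $\tae\phi$, depends only on the sets of states that its state subformulas define.

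\subsection{Soundness of the Inherited Axioms}
The arguments are those of \cite{CP}. Axioms $[?]_{\rm tae}$, $[:=]_{\rm tae}$, and $[\cup]_{\rm tae}$ follow by listing the traces. Axiom $[;]_{\rm tae}$ follows from Lemma~\ref{lem:traces}(a,b), and CGG from Lemma~\ref{lem:traces}(c). By $[?]_{\rm tae}$ and $[;]_{\rm tae}$,
\[
[\alpha^0]\tae\phi\leftrightarrow\ov\phi,\qquad
[\alpha^{k+1}]\tae\phi\leftrightarrow[\alpha^k]\tae\phi\land[\alpha^k][\alpha]\tae\phi .
\]
This gives $\mathrm I_{\rm tae}$ from left to right. The converse follows by induction on $k$, because $[\alpha^k]\tae\phi$ implies $[\alpha^k]\ov\phi$ by CGG.

\subsection{Soundness of \texorpdfstring{$[D]_{\rm tae}$}{[D]tae}}
Let $G\equiv D\land R\land\neg P$ and assume the left-hand side in $\omega$. One of $(\hat\omega)$ and $(\hat\omega,\hat\Lambda)$ is a trace, so $\omega\models\ov P$. Suppose that a solution $\xi:[0,r]\to\R^n$ from $\omega$ ends in $\Dwell(G)$. By Theorem~\ref{thm:dwell}(1), a $G$-arc of some duration $\delta>0$ starts at $\xi(r)$. Following $\xi$ and then this arc gives an absolutely continuous curve that satisfies $D$ almost everywhere and $R$ everywhere. It is a solution from $\omega$ that violates $P$ on $[r,r+\delta]$, a contradiction.

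Now assume the right-hand side. The traces of duration zero are safe because $\omega\models\ov P$. Let $\xi$ be a solution of positive duration from $\omega$. Its restrictions to intervals $[0,t]$ are solutions, so $\xi$ never meets $\Dwell(G)$. By Theorem~\ref{thm:dwell}(2), $E_G(\xi)$ is countable. Outside a null set, every time at which $P$ fails belongs to $E_G(\xi)$. Hence the trace is $P$-safe.

\subsection{Soundness of \texorpdfstring{$\mathrm{dI}_{\rm tae}$}{dItae} and Bar}
Under the assumptions of $\mathrm{dI}_{\rm tae}$, every solution from the current state is a solution of $\{D\,\&\,R\land J\}$. It satisfies $P$ almost everywhere by Corollary~\ref{cor:ae}. The assumption $\ov P$ covers the pieces of duration zero.

For Bar, suppose that $w=V\circ\xi$ satisfies $w(0)\le0<w(t_1)$ for a solution $\xi$. Let $t_0$ be the last zero of $w$ before $t_1$, and take $\rho,L$ from $\Barr(V)$ at $z=\xi(t_0)$. Choose $t_2\in(t_0,t_1]$ with $|\xi-z|<\rho$ on $[t_0,t_2]$. Since $w>0$ on $(t_0,t_2]$, Theorem~\ref{thm:dwell}(3) shows that $w'\le Lw$ almost everywhere there. The absolutely continuous function $e^{-Lt}w(t)$ is then nonincreasing on $[t_0,t_2]$. This contradicts $w(t_0)=0<w(t_2)$.

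\subsection{Soundness of the Diamond and Coding Axioms}
For $\langle\cdot\rangle_{\rm tae}$, we prove two claims by induction on $\alpha$, for every initial state. First, apart from the fresh variables, the final states of $\alpha^\phi$ are the last states of the terminating $\phi$-safe traces of $\alpha$. Second, $\ab_\phi(\alpha)$ holds iff $\alpha$ has a nonterminating $\phi$-safe trace.

For assignments and tests, both claims follow by listing the traces. For $\{\DR\}$, both versions of $\alpha^\phi$ describe the solutions that start in $\ov\phi$ and satisfy $\phi$ almost everywhere. For duration zero, this is the definition of safety. For positive duration, the initial condition is redundant by Lemma~\ref{lem:traces}(c). The only nonterminating trace is $(\hat\omega,\hat\Lambda)$, which occurs when $R$ fails. Choice is immediate. Composition and repetition follow from Lemma~\ref{lem:traces}(b), since a nonterminating trace of $\beta^*$ is a terminating trace of $\beta^*$ followed by a nonterminating trace of $\beta$. The two claims give the axiom.

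Axiom $[c]_{\rm tae}$ restates the semantics, because $\Run$ describes exactly the solutions and $\ov\phi$ is the condition for traces of duration zero. Axiom $[c]$ is sound because $\alpha$ and $\alpha^\flat$ have the same transitions apart from fresh variables, on which $\psi$ does not depend. This completes the proof of Theorem~\ref{thm:sound}.\qed

\section{Proof of Theorem~\ref{thm:undec}}\label{app:undec}

Let $q\in\Z[p_1,\dots,p_m]$. We regard the $p_j$ as real parameters and put $p_0=1$. The evolving variables are $x=(z,\zeta_0,\dots,\zeta_m)$, where $z$ is real and each complex $\zeta_j$ is a pair of reals. Let $M$ be defined by
\[
z>0\ \land\ q(p)=0\ \land\ \bigwedge_{j=0}^m\big(|\zeta_j|=z\ \land\ |\zeta_j-z|\le|p_j|\,|\zeta_0-z|\big).
\]
Let $f=0$ outside $M$, and on $M$ let $x'=f(x)$ be the system
\[
z'=1,\qquad\zeta_j'=(1+ip_j)\,\zeta_j/z .
\]
The function $f$ is total and FOL-definable.

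Suppose that $p$ is an integer zero of $q$. Put $z(t)=t$ and $\zeta_j(t)=te^{ip_j\log t}$, with $\zeta_j(0)=0$. This curve is Lipschitz. It lies in $M$ for $t>0$, since $|e^{ik\theta}-1|\le|k|\,|e^{i\theta}-1|$ for integers $k$. So it is a solution from the origin with $z>0$ at all positive times.

Conversely, suppose that a solution has $z(0)\le0<z(t_1)$. After discarding the part before the last zero of $z$ in $[0,t_1]$, we may assume that $z(0)=0$ and $z>0$ on $(0,t_1]$. The set $U=\{z>0\}\setminus M$ is open, and $f$ vanishes on it. If the solution visited a point of $U$, the set of times at which it equals that point would be open and closed in $(0,t_1]$. The solution would then be constant, contradicting $z(0)=0$. Hence it stays in $M$ on $(0,t_1]$. It follows that $q(p)=0$, that $z(t)=t$, and that
\[
\zeta_j(t)=t\,e^{i(p_j\log t+\theta_j)}
\]
for some reals $\theta_j$. For every sufficiently large integer $k$, the time $t=e^{-\theta_0-2\pi k}$ lies in $(0,t_1]$ and satisfies $\zeta_0(t)=z(t)$. The definition of $M$ forces $\zeta_j(t)=z(t)$, that is,
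\[
\theta_j-p_j(\theta_0+2\pi k)\in2\pi\Z .
\]
Subtracting these relations for consecutive $k$ gives $p_j\in\Z$. Thus $p$ is an integer zero of $q$.

Consequently, $z\le0\to[x'=f(x)]\tae\,z\le0$ is valid iff $q$ has no integer zero. The set of such $q$ is not recursively enumerable \cite{Mat}, which proves (b).

For (a), take $D\equiv x\in M\land x'=f(x)$. By the two preceding arguments, $\{D\}$ has a solution of positive duration from $x=0$ exactly when $p$ is an integer zero of $q$. Whether such a $p$ exists is undecidable. For the zero polynomial, the set of these $p$ is $\Z^m$, which is not semialgebraic when $m\ge1$.\qed

\end{document}
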